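\documentclass[9pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BO}{\mathcal{O}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\res}{\operatorname{res}}
\allowdisplaybreaks

\begin{document}
\title{Small Hazard-Free Transducers\\ from a Single Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{\begin{abstract}
A circuit is hazard-free if each output is stable whenever the stable inputs
determine it. In general, this property costs exponentially many gates
(Ikenmeyer et al., JACM'19). Bund, Lenzen, and Medina (ITCS'22) showed that
finite-state transducers escape this cost: for a fixed transducer, linear size
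and logarithmic depth suffice. Their proof encodes transition functions by
matrices indexed by pairs of state sets and analyzes ternary products of these
matrices. We give a short, self-contained proof of their theorem for all values
of its parameters. It rests on one identity, which extends the consensus form of
the multiplexer from two alternatives to any finite number. This identity reads
the input symbols, joins adjacent blocks of the input, and produces the outputs.
The size bound improves as well. For fully hazard-free circuits and state set
$S$, the term $8^{|S|}n$ becomes $|S|4^{|S|}n$.
\end{abstract}}

\maketitle
\IEEEdisplaynontitleabstractindextext

\IEEEraisesectionheading{\section{Introduction}\label{sec:intro}}

\IEEEPARstart{A}{wire} in a physical circuit does not always carry a Boolean
value. Its voltage may be in transition, or it may come from a metastable
register. Kleene's three-valued logic~\cite[\S64]{kleene} models such signals by
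adding an \emph{unstable} value $\mfu$ to the \emph{stable} values
$\IB\coloneqq\{0,1\}$. We write $\IT\coloneqq\{0,\mfu,1\}$.

Our circuits consist of constants, negations, and $\wedge$- and $\vee$-gates of
fan-in two. Under the order $0<\mfu<1$, the gate $\wedge$ takes the minimum and
$\vee$ the maximum. Negation exchanges $0$ and $1$ and fixes $\mfu$. A circuit
$C$ thus has a value $C(x)$ on every ternary input $x$. Size counts gates, depth
is the length of a longest path, and one gate may supply several outputs.
Logarithms are to base $2$.

\subsection{Hazards and Hazard-free Circuits}

An unstable bit stands for either stable value. An output should be stable when
all these choices agree on it.

\begin{definition}[Resolutions and Hazard-free Extension]
For $x\in\IT^p$, let $\res(x)\subseteq\IB^p$ consist of the strings that agree
with $x$ in its stable positions. For $f\colon\IB^p\to\IB$, put
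\[
f_\mfu(x)\coloneqq
\begin{cases}
b & \text{if $f$ has the constant value $b$ on $\res(x)$,}\\
\mfu & \text{if $f$ is not constant on $\res(x)$.}
\end{cases}
\]
If $f$ has several output bits, $f_\mfu$ is defined bit by bit.
\end{definition}

\begin{definition}[Hazard-free Circuits]
A circuit $C$ is a \emph{$k$-bit hazard-free} implementation of $f$ if
$C(x)=f_\mfu(x)$ for all $x$ with at most $k$ unstable bits. It is
\emph{hazard-free} if this holds for all $x$.
\end{definition}

Some functions with small circuits have only exponentially large hazard-free
ones~\cite{ikllms}. Bund, Lenzen, and Medina~\cite{blm} proved that this does
not happen for functions computed by small transducers.

\subsection{Transducers}

\begin{definition}[Mealy Machine and Transcription]
A Mealy machine $T=(S,s_0,\Sigma,\Lambda,t,o)$ has a finite state set $S$, an
initial state $s_0\in S$, finite alphabets $\Sigma$ and $\Lambda$, a transition
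function $t\colon S\times\Sigma\to S$, and an output function
$o\colon S\times\Sigma\to\Lambda$. For a word $y$ over $\Sigma$, let $t(s,y)$ be
the state reached by reading $y$ from $s$. The \emph{transcription function}
$\tau_{T,n}\colon\Sigma^n\to\Lambda^n$ is given by
\[
\tau_{T,n}(x)_i\coloneqq o\bigl(t(s_0,x_1\cdots x_{i-1}),\,x_i\bigr).
\]
\end{definition}

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{blm}.

\begin{theorem}[Bund, Lenzen, and Medina]\label{thm:main}
Let $k\geq0$ and $\ell,m,n\geq1$ be integers, and let $T$ be a Mealy machine
with $\Sigma=\IB^\ell$ and $\Lambda\subseteq\IB^m$. Put
\[
\kappa\coloneqq\sum_{i=0}^{\min\{|S|,2^k\}}\binom{|S|}{i},
\qquad
\lambda\coloneqq\min\{m,2^{|S|\cdot|\Sigma|}\}.
\]
Then $\tau_{T,n}$ has a $k$-bit hazard-free implementation of
\begin{align*}
\text{size}\quad&
\BO\bigl((\kappa^3+(2^\ell/\ell)\kappa^2+2^\ell\kappa\lambda)\,n\bigr)\\*
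\text{and depth}\quad&\BO(\log\kappa\log n+\ell).
\end{align*}
\end{theorem}

All implied constants are absolute. Our circuit in fact has size
\begin{equation}\label{eq:size}
\BO\Bigl(\Bigl(|S|\kappa^2+\tfrac{2^\ell}{\ell}|S|\kappa
+\bigl(\tfrac{2^\ell}{\ell}|S|+\kappa\bigr)\lambda\Bigr)\,n\Bigr).
\end{equation}
Since $|S|<\kappa$, this implies the stated bound term by term.

The idea is as follows. Cut the input into a left and a right part. An output bit
is certain to be $1$ exactly if there is a set $A$ of states such that the left
part is certain to lead into $A$, and the right part is certain to yield $1$
from each state of $A$. Written as an $\vee$ of $\wedge$'s, this condition also
evaluates to $0$ exactly when the bit is certain to be $0$. So it equals the
hazard-free extension (Lemma~\ref{lem:expansion}). The entire circuit is built
from copies of this formula, and the proof assumes no result from the
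literature.

\subsubsection*{Organization of this article}
Section~\ref{sec:related} compares our argument with earlier work.
Section~\ref{sec:construction} motivates the construction by an example and
gives the proof, which consists of Definition~\ref{def:table} and
Section~\ref{subsec:proof}. Sections~\ref{sec:output} and~\ref{sec:k} record
two refinements that Theorem~\ref{thm:main} does not need.

\section{Related Work}\label{sec:related}

\subsubsection*{Applications of Hazard-free Circuits}
Metastability cannot be ruled out in bistable devices~\cite{marino}, but
hazard-free logic limits its spread~\cite{ffl}. This approach has been pursued
for sorting~\cite{sorting}, for addition~\cite{addition}, and for Turing
machines~\cite{turing}.

\subsubsection*{Complexity of Hazard-free Circuits}
Huffman~\cite{huffman} showed that the disjunction of all prime implicants of a
function is hazard-free. Ikenmeyer et al.~\cite{ikllms} derived lower bounds
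from monotone complexity; for formulas, see~\cite{iks,las}. Lin and
Devadas~\cite{lindevadas} obtained hazard-free logic from binary decision
diagrams. Jukna~\cite[Sec.~7]{jukna} proved that every function of $\ell$ bits
has a hazard-free circuit of size $\BO(2^\ell/\ell)$. He combines the
Shannon--Muller construction with the \emph{consensus recursion}, which is the
two-state case of our Lemma~\ref{lem:expansion}. His bound is also used
in~\cite{blm}, and we include its proof as Corollary~\ref{cor:symbol}. For more
states, our formula has the shape of Goodstein's normal form for polynomials
over a distributive lattice~\cite{goodstein}, restricted to small sets.

\subsubsection*{Transducers}
Ladner and Fischer~\cite{lf} simulate transducers by parallel prefix computation
(PPC). We use their recursion in its simplest form; see also Brent and
Kung~\cite{bk}.

The closest work is~\cite{blm}, which contains the only earlier proof of
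Theorem~\ref{thm:main} that we know. We take two things from it: the overall PPC
layout, and the idea of spending a wire on each set of at most $2^k$ states.
There, a map $f\colon S\to S$ is encoded by the matrix of all predicates
$f(A)\subseteq B$. The proof shows that composition corresponds to the matrix
product on stable inputs, and it reduces ternary products to two extreme
resolutions. It deduces that the product remains correct on unstable inputs, for
entries that satisfy a cardinality condition. It then uses associativity of the
ternary product for the prefixes, a matrix--vector product for the states, and
two further lemmas with a multiplexer for the outputs.

We keep sets only as \emph{targets} and always start from a single state. Every
stored value is then the hazard-free extension of an explicit predicate, and
Lemma~\ref{lem:expansion} replaces all the steps just listed.

\section{Extending the Consensus Recursion to Transducers}
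\label{sec:construction}

As a running example we borrow the three-state counter
of~\cite[Sec.~5]{blm}. Its states are $0$, $1$, and $2$. Input $1$ increments
the state unless it is $2$, and input $0$ decrements it unless it is $0$. We
take $k=1$.

\subsection{Why the Classic Framework Has Hazards}

The classic construction stores, for each block of the input and each pair of
states, whether the block leads from the first state to the second. It joins two
blocks by an $\vee$ over the intermediate state.

Let the counter start in state $1$ and read the blocks $\mfu$ and $00$. The
first block leads to $0$ or $2$, and the second takes every state to $0$. The
final state is therefore $0$. Yet the $\vee$ over the three intermediate states
reports this fact as
\[
(\mfu\wedge1)\vee(0\wedge1)\vee(\mfu\wedge1)=\mfu .
\]
What is missing is a wire that says that the intermediate state lies in
$\{0,2\}$. Such a wire would carry a stable $1$.

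\subsection{Encoding Blocks by Tables}

For a map $\varphi\colon\IB^p\to S$ and $A\subseteq S$, let $[\varphi\in A]$ be
the Boolean function that is $1$ at $y$ iff $\varphi(y)\in A$.

\begin{definition}[Tables]\label{def:table}
Let $\K\coloneqq\{A\subseteq S: |A|\leq2^k\}$. The \emph{table} of a word $y$
over $\IT^\ell$ consists of the values
\[
P_y(s,A)\coloneqq[t(s,\cdot)\in A]_\mfu(y),
\qquad s\in S,\ A\in\K .
\]
\end{definition}

We have $|\K|=\kappa$, and $\kappa>|S|$ because $\K$ contains the empty set and
all singletons. In the example, the missing wire is the entry
$P_\mfu(1,\{0,2\})=1$.

\subsection{Proving the Main Result}\label{subsec:proof}

\subsubsection*{The identity}
The following lemma holds for any finite nonempty set $S$ and any $k\geq0$, with
$\K$ and $\kappa$ as above. An empty conjunction has value $1$.

\begin{lemma}[Expansion over State Sets]\label{lem:expansion}
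Let $\varphi\colon\IB^p\to S$, let $g_a\colon\IB^q\to\IB$ for $a\in S$, and put
$f(y,z)\coloneqq g_{\varphi(y)}(z)$. If $y\in\IT^p$ has at most $k$ unstable
bits and $z\in\IT^q$, then
\begin{equation}\label{eq:expansion}
f_\mfu(y,z)=\bigvee_{A\in\K}
\Bigl([\varphi\in A]_\mfu(y)\wedge\bigwedge_{a\in A}(g_a)_\mfu(z)\Bigr).
\end{equation}
Given the values $[\varphi\in A]_\mfu(y)$ and $(g_a)_\mfu(z)$, the right-hand
side can be computed in size $\BO(\kappa)$ and depth $\BO(\log\kappa)$.
\end{lemma}

\begin{IEEEproof}
Put $R\coloneqq\varphi(\res(y))$ and $v_a\coloneqq(g_a)_\mfu(z)$. As $y$ has at
most $2^k$ resolutions, $R\in\K$. The strings $y$ and $z$ are resolved
independently, so for $b\in\IB$,
\[
f_\mfu(y,z)=b\iff v_a=b\text{ for all }a\in R .
\]
Let $V$ be the right-hand side of~\eqref{eq:expansion}. The factor
$[\varphi\in A]_\mfu(y)$ is $1$ iff $A$ contains $R$, and it is $0$ iff $A$ is
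disjoint from $R$. Hence
\begin{align*}
V=1&\iff\text{some $A\in\K$ that contains $R$}\\*
   &\hphantom{{}\iff{}}\text{has $v_a=1$ for all $a\in A$}\\*
   &\iff v_a=1\text{ for all }a\in R,\\[2pt]
V=0&\iff\text{every $A\in\K$ that meets $R$}\\*
   &\hphantom{{}\iff{}}\text{has $v_a=0$ for some $a\in A$}\\*
   &\iff v_a=0\text{ for all }a\in R.
\end{align*}
In the last step for $V=1$, take $A=R$ to get ``$\Leftarrow$''. In the last step
for $V=0$, take $A=\{a\}$ to get ``$\Rightarrow$''. The other two directions are
immediate. So the two sides of~\eqref{eq:expansion} are $1$ in the same cases
and $0$ in the same cases, and thus they are equal.

For $|A|\geq2$, compute $\bigwedge_{a\in A}v_a$ by one gate from the
conjunctions for two halves of $A$, which also lie in $\K$. In total this takes
at most $\kappa$ gates and depth at most $\lceil\log|S|\rceil$. One more
$\wedge$-gate per set and a balanced $\vee$-tree yield $V$.
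\end{IEEEproof}

\subsubsection*{Functions of one symbol}
Take $S=\IB$, $k=p=1$, and $\varphi(y)=y$. The sets $\{0\}$, $\{1\}$, and
$\{0,1\}$ then give the consensus recursion
\begin{equation}\label{eq:consensus}
f_\mfu(y,z)=(\neg y\wedge v_0)\vee(y\wedge v_1)\vee(v_0\wedge v_1),
\end{equation}
where $v_a=f_\mfu(a,z)$. It holds for every Boolean function $f$, every
$y\in\IT$, and every ternary $z$.

\begin{corollary}[Jukna~\cite{jukna}]\label{cor:symbol}
Every $f\colon\IB^\ell\to\IB$ has a hazard-free circuit of size
$\BO(2^\ell/\ell)$ and depth $\BO(\ell)$.
\end{corollary}

\begin{IEEEproof}
Apply~\eqref{eq:consensus} to one variable after another, down to constants, and
build each distinct subfunction only once. This gives depth $\BO(\ell)$ and
$\BO(1)$ gates per subfunction. At most $\min\{2^{2^r},2^{\ell-r}\}$
subfunctions have $r$ variables left. Summed over the $r$ with $2^r\leq\ell/2$,
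the first bound gives at most $2\cdot2^{\ell/2}$. Summed over the other $r$, the
second gives at most $4\cdot2^\ell/\ell$.
\end{IEEEproof}

\subsubsection*{Main theorem}
Two more applications of the lemma complete the circuit.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} and of~\eqref{eq:size}]
At most $\lambda$ of the $m$ functions
$o(\cdot,\cdot)_j\colon S\times\Sigma\to\IB$ are distinct. Equal ones can share
their output gates, so we may assume $m\leq\lambda$. Let $x=x_1\cdots x_n$, with
$x_i\in\IT^\ell$, have at most $k$ unstable bits. Then so does every
\emph{block}, that is, every word $x_i\cdots x_{i'}$. The wiring below does not
depend on $x$.

\smallskip
\emph{Step 1: symbols.}
For each $i$, use Corollary~\ref{cor:symbol} to compute the table $P_{x_i}$ and
the values
\[
v_{i,j,a}\coloneqq\bigl(o(a,\cdot)_j\bigr)_\mfu(x_i),
\qquad 1\leq j\leq m,\ a\in S .
\]
Each of these values is the hazard-free extension of a function of $\ell$ bits.
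The step has size $\BO((2^\ell/\ell)|S|(\kappa+\lambda)n)$ and depth
$\BO(\ell)$.

\smallskip
\emph{Step 2: prefixes.}
On stable words we have $t(s,yz)=t(t(s,y),z)$. For adjacent blocks $y$ and $z$,
Lemma~\ref{lem:expansion} with $\varphi=t(s,\cdot)$ and
$g_a=[t(a,\cdot)\in B]$ therefore gives
\[
P_{yz}(s,B)=\bigvee_{A\in\K}
\Bigl(P_y(s,A)\wedge\bigwedge_{a\in A}P_z(a,B)\Bigr)
\]
for all $s\in S$ and $B\in\K$. We can thus \emph{join} $P_y$ and $P_z$ into
$P_{yz}$ in size $\BO(|S|\kappa^2)$ and depth $\BO(\log\kappa)$.

Given the tables of consecutive blocks $y_1,\ldots,y_r$, we obtain the tables of
all prefixes $y_1\cdots y_i$ by the recursion of~\cite{lf}. For $r=1$ there is
nothing to do. Otherwise, join the pairs $y_1y_2$, $y_3y_4$, and so on, and
recurse on these $\lfloor r/2\rfloor$ blocks. This yields the prefixes with $i$
even. For odd $i\geq3$, join $y_1\cdots y_{i-1}$ with $y_i$. Outside the
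recursive call there are $r-1$ joins in two layers. Starting from
$x_1,\ldots,x_n$, we therefore use at most $2n$ joins in at most $2\log n$
layers. The step has size $\BO(|S|\kappa^2n)$ and depth
$\BO(\log\kappa\log n)$.

\smallskip
\emph{Step 3: outputs.}
Bit $j$ of the first symbol of $(\tau_{T,n})_\mfu(x)$ is $v_{1,j,s_0}$. For
$i\geq2$, apply Lemma~\ref{lem:expansion} with $\varphi=t(s_0,\cdot)$,
$g_a=o(a,\cdot)_j$, $y=x_1\cdots x_{i-1}$, and $z=x_i$. It shows that bit $j$ of
the $i$-th symbol is
\[
\bigvee_{A\in\K}
\Bigl(P_{x_1\cdots x_{i-1}}(s_0,A)\wedge\bigwedge_{a\in A}v_{i,j,a}\Bigr).
\]
The step has size $\BO(\kappa\lambda n)$ and depth $\BO(\log\kappa)$, and it
needs no gates if $n=1$.

\smallskip
The circuit outputs $(\tau_{T,n})_\mfu(x)$. The three sizes add up
to~\eqref{eq:size}, and the three depths to $\BO(\log\kappa\log n+\ell)$.
\end{IEEEproof}

\section{Variant of the Output Step}\label{sec:output}

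Bund, Lenzen, and Medina also show that the third term of their bound drops to
$2^\ell\lambda$ if all sets
\[
A_{\sigma,j}\coloneqq\{a\in S: o(a,\sigma)_j=1\}
\]
belong to $\K$. Their multiplexer argument applies to our tables as well. Let
$i\geq2$ and consider bit $j$ of the $i$-th output symbol. Once $x_i$ is fixed
to $\sigma\in\IB^\ell$, the hazard-free extension of this bit is the entry
$P_{x_1\cdots x_{i-1}}(s_0,A_{\sigma,j})$ computed in Step~2. We may therefore
replace Step~3 by expanding in the $\ell$ bits of $x_i$
with~\eqref{eq:consensus}. This takes $\BO(2^\ell)$ gates and depth $\BO(\ell)$
per output bit. For $i=1$ we use the same tree with the constants
$o(s_0,\sigma)_j$ at its leaves. The values $v_{i,j,a}$ are no longer needed, so
the third term of~\eqref{eq:size} becomes $2^\ell\lambda$.

For $k=\max\{\ell n,|S|\}$, every input has at most $k$ unstable bits and $\K$
contains all subsets of $S$. This gives the following bound.

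\begin{corollary}
For $T$ as in Theorem~\ref{thm:main}, the function $\tau_{T,n}$ has a
hazard-free implementation of
\begin{align*}
\text{size}\quad&
\BO\bigl((|S|4^{|S|}+(2^\ell/\ell)|S|2^{|S|}+2^\ell\lambda)\,n\bigr)\\*
\text{and depth}\quad&\BO(|S|\log n+\ell).
\end{align*}
\end{corollary}

\section{Role of the Bound on $k$}\label{sec:k}

The running example shows why single start states make the proof easier. From
the set $\{0,1\}$, one unstable bit can lead the counter to all three states,
and for $k=1$ this set is not in $\K$. As computed in~\cite[Sec.~5]{blm}, the
matrix product for $\mfu00$ then has the value $\mfu$ for start set $\{0,1\}$
and target $\{0\}$, although every run ends in $0$. A proof based on these
matrices must distinguish the entries that are exact from those that may not be.
From a single state, a block has at most $2^k$ possible end states, so all
entries of our tables are exact.

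This is also the only use we make of the bound on unstable bits: it ensures
$R\in\K$ in Lemma~\ref{lem:expansion}. We may thus let $\K$ consist of the sets
of size at most $w$, for any $w\geq1$. The same size and depth bounds hold with
$\kappa=|\K|$. The circuit computes $(\tau_{T,n})_\mfu(x)$ whenever every block
of $x$ has at most $w$ possible end states from each start state. For instance,
if the machine counts ones modulo $|S|$, then $w=k+1$ suffices to remove all
$k$-bit hazards.

\section{Conclusion}

The theorem of Bund, Lenzen, and Medina follows from
identity~\eqref{eq:expansion} and the usual prefix recursion. In that identity,
the set of reachable states accounts for the stable ones, and the singletons
account for the stable zeros. Our fully hazard-free circuits still have size
exponential in $|S|$. We do not know whether this is necessary when the size
must be linear in $n$.

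\begin{thebibliography}{99}

\bibitem{kleene}
S.~C. Kleene, \emph{Introduction to Metamathematics}. North-Holland, 1952.

\bibitem{ikllms}
C.~Ikenmeyer, B.~Komarath, C.~Lenzen, V.~Lysikov, A.~Mokhov, and
K.~Sreenivasaiah, ``On the complexity of hazard-free circuits,''
\emph{J. ACM}, vol.~66, no.~4, 2019.

\bibitem{blm}
J.~Bund, C.~Lenzen, and M.~Medina, ``Small hazard-free transducers,'' in
\emph{Proc. ITCS}, LIPIcs vol.~215, 2022, pp.~32:1--32:24. We refer to the
extended version, arXiv:1811.12369.

\bibitem{marino}
L.~R. Marino, ``General theory of metastable operation,''
\emph{IEEE Trans. Comput.}, vol.~C-30, no.~2, 1981.

\bibitem{ffl}
S.~Friedrichs, M.~F\"ugger, and C.~Lenzen, ``Metastability-containing
circuits,'' \emph{IEEE Trans. Comput.}, vol.~67, no.~8, 2018.

\bibitem{sorting}
J.~Bund, C.~Lenzen, and M.~Medina, ``Optimal metastability-containing sorting
via parallel prefix computation,'' \emph{IEEE Trans. Comput.}, vol.~69, no.~2,
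2020.

\bibitem{addition}
J.~Bund, C.~Lenzen, and M.~Medina, ``Codes for metastability-containing
addition,'' arXiv:2602.06467, 2026.

\bibitem{turing}
J.~Bund, A.~Leshem, and M.~Medina, ``Metastability-containing Turing
machines,'' arXiv:2604.17285, 2026.

\bibitem{huffman}
D.~A. Huffman, ``The design and use of hazard-free switching networks,''
\emph{J. ACM}, vol.~4, no.~1, 1957.

\bibitem{iks}
C.~Ikenmeyer, B.~Komarath, and N.~Saurabh, ``Karchmer-Wigderson games for
hazard-free computation,'' in \emph{Proc. ITCS}, 2023; arXiv:2107.05128.

\bibitem{las}
L.~London Arazi and A.~Shpilka, ``On the complexity of hazard-free formulas,''
arXiv:2411.09026, 2024.

\bibitem{lindevadas}
B.~Lin and S.~Devadas, ``Synthesis of hazard-free multi-level logic under
multiple-input changes from binary decision diagrams,'' in
\emph{Proc. ICCAD}, 1994.

\bibitem{jukna}
S.~Jukna, ``Notes on hazard-free circuits,'' \emph{SIAM J. Discrete Math.},
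vol.~35, no.~2, 2021; arXiv:2012.10976.

\bibitem{goodstein}
R.~L. Goodstein, ``The solution of equations in a lattice,''
\emph{Proc. Roy. Soc. Edinburgh Sect.~A}, vol.~67, pp.~231--242, 1967.

\bibitem{lf}
R.~E. Ladner and M.~J. Fischer, ``Parallel prefix computation,''
\emph{J. ACM}, vol.~27, no.~4, 1980.

\bibitem{bk}
R.~P. Brent and H.~T. Kung, ``A regular layout for parallel adders,''
\emph{IEEE Trans. Comput.}, vol.~C-31, no.~3, 1982.

\end{thebibliography}
\end{document}
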